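\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\bm{N}}
\newcommand{\e}{\bm{e}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\cpc}{Cap}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{Log-concavity and capacity bounds \\ for the $q$-analogue of the Kostant partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coefficients of Lusztig's $q$-analogue of the type $A$ Kostant partition function count integer flows on the complete directed graph with given netflow and given size. They are the coefficients of stable Kostka--Foulkes polynomials. We prove that they satisfy a Brunn--Minkowski inequality, jointly in the netflow and the size, up to a factor that is polynomial in the rank and independent of the netflow. Some polynomial factor is necessary. We deduce capacity bounds for every coefficient and a fully polynomial randomized approximation scheme with all input in binary. This solves a problem raised by Leake and Morales. The proof combines an adaptive form of the discrete Pr\'ekopa--Leindler inequality with the mountain climbing theorem. As an application, we find the asymptotics of the number of Tesler matrices of a given size.
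\end{abstract}

\maketitle

\section{Introduction}

The Kostant partition function counts the ways to write a vector as a sum of positive roots, and Lusztig's $q$-analogue \cite{Lus} records the number of summands. The first determines weight multiplicities. The second determines their graded versions, the Kostka--Foulkes polynomials, which are Kazhdan--Lusztig polynomials of the affine Weyl group up to normalization. In type $A$ the ungraded function can now be bounded and approximated efficiently, because it counts the lattice points of a flow polytope. In this paper we obtain such results for the individual graded pieces.

Fix $n\geq 2$ and $\N=(N_0,\ldots,N_n)\in\Z^{n+1}$. A \emph{flow} with \emph{netflow} $\N$ is an array $f=(f_{ij})_{0\leq i<j\leq n}$ of nonnegative reals with
\[
\partial f:=\sum_{i<j}f_{ij}(\e_i-\e_j)=\N .
\]
Its \emph{size} is $|f|=\sum f_{ij}$. We write $s_p=N_0+\cdots+N_p$ for $0\leq p<n$. Let $K_{n,k}(\N)$ be the number of integer flows with netflow $\N$ and size $k$. The $q$-analogue is
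\[
K_n(\N,q)=\sum_k K_{n,k}(\N)\,q^k ,
\]
and $K_n(\N)=K_n(\N,1)$ is the Kostant partition function. If $\N=\lambda-\mu$ for partitions with $\lambda_p-\lambda_{p+1}\geq s_p$ for all $p$, then only one term of Lusztig's alternating sum survives, and $K_n(\N,q)$ is the Kostka--Foulkes polynomial $K_{\lambda\mu}(q)$. We recall what is known.

\begin{itemize}
\item[(i)] \emph{Log-concavity.} Barvinok \cite{Bar} proved a Brunn--Minkowski inequality for the number of integer flows, with a correction factor that depends on the netflow. The function $K_n(\N)$ is log-concave in root directions \cite{HMMS,KMS}. Log-concavity for totally unimodular polytopes is studied in \cite{LYb}.
\item[(ii)] \emph{Capacity bounds.} Building on \cite{BLP}, Leake and Morales \cite{LM} bounded $K_n(\N)$ above and below in terms of the maximum entropy of a flow. See \cite{LYa,LYb,LZ} for later bounds on flows, Verma modules and Kostka numbers.
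\item[(iii)] \emph{Algorithms.} Integer flows with bounds on the edges admit a fully polynomial randomized approximation scheme (FPRAS) \cite{OAI,CL}.
\item[(iv)] \emph{The grading.} Harris, Rahmoeller and Schneider \cite{HRS} proved that the coefficients of $K_n(\N,q)$ are asymptotically normal for some special families of netflows. Leake and Morales \cite[\S7.5]{LM} observed that the capacity method applies to $K_n(\N,q)$ for each fixed $q>0$. They left open the problem of bounding or approximating the coefficients, for which the required log-concavity was missing.
\end{itemize}

The difficulty is that the equation $|f|=k$ destroys total unimodularity. For example, $K_{3,3t-d}(t,0,0,-t)=\lfloor (d+2)^2/4\rfloor$ for $0\leq d\leq t$, which is not a polynomial in $d$. Moreover, no form of log-concavity in $k$ holds on general graphs (Section~\ref{sec:graphs}). Our main result is that on the complete graph it holds up to a small factor.

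\begin{theorem}\label{thm:main}
Let $\N,\N',\N''$ be integer vectors and $k,k',k''$ integers with $\N'+\N''=2\N$ and $k'+k''=2k$. Then
\[
K_{n,k'}(\N')\,K_{n,k''}(\N'')\;\leq\;(n+1)^{42}\,K_{n,k}(\N)^2 .
\]
The factor $(n+1)^{42}$ cannot be replaced by any function that is $o(n^{1/4})$.
\end{theorem}

The factor does not depend on the netflow. We have not tried to optimize the exponent.

\begin{corollary}\label{cor:lc}
For every $\N$ there is a log-concave sequence $(b_k)$ without internal zeros such that
\[
K_{n,k}(\N)\leq b_k\leq (n+1)^{42}K_{n,k}(\N)\qquad\text{for all }k.
\]
\end{corollary}

This supplies the missing log-concavity, and the next two theorems solve both parts of the problem in (iv). Let $h(t)=(t+1)\log(t+1)-t\log t$, and let $\cH(f)=\sum_{i<j}h(f_{ij})$.

\begin{theorem}\label{thm:entropy}
Suppose $K_{n,k}(\N)>0$. Let $\cH^*$ be the maximum of $\cH(f)$ over the real flows with netflow $\N$ and size $k$. Then
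\[
e^{\cH^*}\;\geq\;K_{n,k}(\N)\;\geq\;\frac{e^{\cH^*}}{(n+1)^{42}\,\bigl(1+\sum_p s_p\bigr)\,\prod_{p=0}^{n-1}e^{2h(s_p)}} .
\]
\end{theorem}

Apart from a polynomial factor, this is as accurate as the bound of \cite{LM} for the sum of all the coefficients.

\begin{theorem}\label{thm:fpras}
There is a randomized algorithm which, given $\N$ and $k$ in binary and $0<\varepsilon<1$, computes $K_{n,k}(\N)$ with relative error at most $\varepsilon$ with probability at least $3/4$. It runs in time polynomial in $1/\varepsilon$ and the length of the input.
\end{theorem}

The integer flows with netflow $(1,\ldots,1,-n)$ correspond to Tesler matrices. The logarithm of their number has order $n^{3/2}$, by work of Balashov, Bulavenko and Molybog reported in \cite[\S1]{LM}. We determine how they are distributed by size. Here $\Li_2(q)=\sum_{j\geq 1}q^j/j^2$.

\begin{theorem}\label{thm:tesler}
Let $c_{n,k}=K_{n,k}(1,\ldots,1,-n)$, and let $n\to\infty$.
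\begin{enumerate}
\item If $0<q<1$ and $k\sim\dfrac{-2\log(1-q)}{3\sqrt{\Li_2(q)}}\,n^{3/2}$, then
$\log c_{n,k}\sim\frac43\sqrt{\Li_2(q)}\;n^{3/2}-k\log q$.
\item If $0<b<1$ and $k\sim\frac12(1-b)^2n^2$, then
$\log c_{n,k}\sim\frac{2\pi}{\sqrt6}\left(b^{1/2}-\frac13b^{3/2}\right)n^{3/2}$.
\end{enumerate}
\end{theorem}

We do not prove exact log-concavity in $k$, and we do not settle Barvinok's question \cite[\S7.4]{LM} for convex combinations of three or more netflows. See Section~\ref{sec:final}.

\subsection*{Methodology}

We prove Theorem~\ref{thm:main} by rounding the midpoint of two flows to two integer arrays. This map is far from injective, so we need a way to count its image.

Let $E$ be a finite set. A \emph{search} is a deterministic procedure that is given $x,y\in\Z^E$ and inspects the pairs $(x_e,y_e)$ one at a time, each exactly once. It chooses the next $e$ as a function of the values it has seen. A \emph{sign rule} for the search attaches a sign to each $e$ just before $e$ is inspected, again as a function of the values already seen. A sign rule turns $(x,y)$ into the pair $z,z'\in\Z^E$ given by
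\[
(z_e,z'_e)=\begin{cases}
\bigl(\lceil\frac{x_e+y_e}2\rceil,\lfloor\frac{x_e+y_e}2\rfloor\bigr)&\text{if the sign of $e$ is $+$},\\[2pt]
\bigl(\lfloor\frac{x_e+y_e}2\rfloor,\lceil\frac{x_e+y_e}2\rceil\bigr)&\text{if the sign of $e$ is $-$}.
\end{cases}
\]

\begin{theorem}\label{thm:adaptive}
Let $X,Y,B\subset\Z^E$ be finite, and let $\mathcal R$ be a finite set of sign rules for one search. Suppose that for every $(x,y)\in X\times Y$, at least one rule in $\mathcal R$ gives $z,z'\in B$. Then
\[
|X|\,|Y|\leq|\mathcal R|^2\,|B|^2 .
\]
\end{theorem}

The point is that the successful rule may be chosen with full knowledge of $(x,y)$. We use a search that follows the cycles of edges on which $x+y$ is odd. To make $z$ and $z'$ the same size, we reverse the rounding on an arc of one cycle. The mountain climbing theorem lets us choose the arc with both ends at the same position $p\in\{0,\ldots,n\}$. On the complete graph an edge can be split at any position that it passes, so the two resulting defects cancel.

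With one rule and one coordinate, Theorem~\ref{thm:adaptive} is a case of the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL}; see \cite{HKS} for extensions. Our proof uses the monotone coupling, as does the proof by Gozlan, Roberto, Samson and Tetali \cite{GRST}. Switching along part of an alternating cycle is an idea of Jerrum and Sinclair \cite{JS}, and it was used to meet a budget constraint in \cite{BBGS}.

\subsection*{Structure of the paper}

Section~\ref{sec:background} collects elementary facts and the results that we quote. Theorem~\ref{thm:adaptive} is proved in Section~\ref{sec:adaptive}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:lc} in Section~\ref{sec:rounding}. Section~\ref{sec:bounds} contains the capacity bounds and the algorithm. Section~\ref{sec:tesler} treats the Tesler case, and Section~\ref{sec:final} lists open problems.

\section{Background and elementary bounds}\label{sec:background}

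Throughout, $E=\{(i,j):0\leq i<j\leq n\}$ is the set of edges, $m=|E|$, and $T=\binom{n+1}3$.

\subsection{Flows and tables}\label{sec:tables}

Let $f$ be a flow with netflow $\N$. The \emph{flux} $\sum_{i\leq p<j}f_{ij}$ across the cut after $p$ equals $s_p$, and these equations are equivalent to $\partial f=\N$ when $\sum_iN_i=0$. Let $\inn_j$ and $\out_j$ be the flow into and out of the vertex $j$. For $0<j<n$ let $\pi_j=\sum_{i<j<l}f_{il}$ be the flow that passes over $j$. Then
\begin{equation}\label{eq:margins}
\inn_j+\pi_j=s_{j-1},\qquad \out_j+\pi_j=s_j .
\end{equation}
Define a table $A$, with rows $0,\ldots,n-1$ and columns $1,\ldots,n$, by $A_{ij}=f_{ij}$ for $i<j$, $A_{jj}=\pi_j$, and $A_{ij}=0$ for $i>j$. Row $i$ has sum $s_i$ and column $j$ has sum $s_{j-1}$. Conversely, every nonnegative table with this support and these margins comes from a unique flow. This is the encoding used in \cite{Bar,LM}.

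Put $k_{\min}=\sum_i\max(N_i,0)$ and $k_{\max}=\sum_ps_p$. We have $\sum(j-i)f_{ij}=k_{\max}$ and $\out_j=\max(N_j,0)+\min(\inn_j,\out_j)$. Hence
\begin{equation}\label{eq:ends}
k_{\max}-|f|=\sum_{j=1}^{n-1}\pi_j,\qquad
|f|-k_{\min}=\sum_{j=1}^{n-1}\min(\inn_j,\out_j)=\sum_{j=1}^{n-1}\bigl(\min(s_{j-1},s_j)-\pi_j\bigr).
\end{equation}

For a triple $i<j<l$, a \emph{split} replaces one unit on $(i,l)$ by one unit on each of $(i,j)$ and $(j,l)$. A \emph{merge} is the inverse move. Both preserve the netflow.

\begin{lemma}\label{lem:neighbors}
If there is a real flow with netflow $\N$ and integer size $k$, then $K_{n,k}(\N)>0$, and
\[
K_{n,j}(\N)\leq T^{|j-k|}K_{n,k}(\N)\qquad\text{for all }j .
\]
In this case $K_{n,j}(\N)>0$ exactly when $k_{\min}\leq j\leq k_{\max}$.
\end{lemma}

\begin{proof}
All $s_p$ are nonnegative, so putting $s_p$ on each edge $(p,p+1)$ gives an integer flow. By \eqref{eq:ends}, every real flow has size in $[k_{\min},k_{\max}]$. Also by \eqref{eq:ends}, an integer flow of size less than $k_{\max}$ admits a split, and one of size more than $k_{\min}$ admits a merge. So every integer size in this range occurs. A flow is determined by the result of a move and the triple that was used. Hence consecutive nonzero coefficients differ by a factor of at most $T$.
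\end{proof}

\subsection{Polynomial capacity}

For a polynomial $P$ with nonnegative coefficients, $\cpc_{\bm\alpha}(P)=\inf_{\bm x>0}P(\bm x)/\bm x^{\bm\alpha}$. We need only three facts about denormalized Lorentzian polynomials. The polynomial $\sum_{t=0}^Mw^tx^ty^{M-t}$ is denormalized Lorentzian for $w>0$. Products of such polynomials are denormalized Lorentzian \cite[Cor.~3.8]{BH}. Finally, we have the following slightly weakened form of a result of Br\"and\'en, Leake and Pak.

\begin{theorem}[{\cite[Thm.~5.10]{BLP}}]\label{thm:BLP}
Let $P$ be denormalized Lorentzian, of degree $d_i$ in $x_i$, and let $\bm x^{\bm\alpha}$ be a monomial of $P$. Then
\[
[\bm x^{\bm\alpha}]P\;\geq\;\cpc_{\bm\alpha}(P)\prod_ie^{-h(\min(\alpha_i,\,d_i-\alpha_i))}.
\]
\end{theorem}

\subsection{Approximate counting}

The following theorem is used only in the proof of Theorem~\ref{thm:fpras}.

\begin{theorem}[{\cite{OAI}}]\label{thm:tables}
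There is an FPRAS for the number of nonnegative integer matrices with given row sums, column sums and upper bounds on the entries. Both dimensions vary, all data are in binary, and zero bounds are allowed.
\end{theorem}

The same then holds for integer flows on any loopless directed multigraph with lower and upper bounds on the edges. Indeed, subtract the lower bounds, so that $0\leq f_e\leq c_e$. Form a matrix with a row for each edge and a column for each vertex. Row $e$ contains $f_e$ at the tail of $e$, $c_e-f_e$ at its head, and zeros elsewhere. The netflow then prescribes the column sums.

\section{An Adaptive Pr\'ekopa--Leindler Inequality}\label{sec:adaptive}

In this section all functions are nonnegative and finitely supported, and $\|F\|$ denotes the sum of the values of $F$. We start with one coordinate.

\begin{lemma}\label{lem:oned}
Given functions $F,G$ on $\Z$, there is a function $c$ on $\Z^2$ such that
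\[
\sum_{a,b}c(a,b)\sqrt{F(a)G(b)}=\sqrt{\|F\|\,\|G\|},
\]
and such that for all functions $U,V$ on $\Z$,
\[
\sum_{a,b}c(a,b)\sqrt{U\bigl(\lfloor\tfrac{a+b}2\rfloor\bigr)\,V\bigl(\lceil\tfrac{a+b}2\rceil\bigr)}\leq\sqrt{\|U\|\,\|V\|}.
\]
\end{lemma}

\begin{proof}
If $F$ or $G$ is zero, take $c=0$. Otherwise cut $[0,1)$ into consecutive half-open intervals $I_a$ of lengths $F(a)/\|F\|$, in increasing order of $a$. Define $J_b$ from $G$ in the same way. Put
\[
c(a,b)=\frac{|I_a\cap J_b|}{\sqrt{|I_a|\,|J_b|}}
\]
when $I_a\cap J_b\neq\emptyset$, and $c(a,b)=0$ otherwise. The first identity holds because $\sum|I_a\cap J_b|=1$.

The support of $c$ is a chain in the coordinatewise order. So it contains at most one pair $(a,b)$ with a given sum $s$. If there is such a pair, write $c_s=c(a,b)$ and $I_a\cap J_b=[l_s,r_s)$, and set
\[
\alpha_s=\frac{|I_a\cap[l_s,1)|}{|I_a|}\cdot\frac{|J_b\cap[l_s,1)|}{|J_b|},\qquad
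\beta_s=\frac{|I_a\cap[0,r_s)|}{|I_a|}\cdot\frac{|J_b\cap[0,r_s)|}{|J_b|}.
\]
If there is none, set $c_s=\alpha_s=\beta_s=0$. We claim that
\begin{equation}\label{eq:schur}
c_s^2\leq\alpha_s\beta_s\qquad\text{and}\qquad\beta_s+\alpha_{s+1}\leq1 .
\end{equation}
The points $l_s,r_s$ divide $I_a$ into left, middle and right parts, with proportions $\lambda+\theta+\rho=1$. Then $(\theta+\rho)(\lambda+\theta)=\theta+\lambda\rho\geq\theta$. Multiplying by the same inequality for $J_b$ gives the first claim. The second claim is clear unless both $s$ and $s+1$ come from the support. In that case the two pairs share a coordinate, say $a$, and $r_s\leq l_{s+1}$. So $\beta_s$ and $\alpha_{s+1}$ are bounded by the proportions of two disjoint parts of $I_a$. This proves \eqref{eq:schur}.

The sum that we must bound is
\[
\sum_t\Bigl(c_{2t}\sqrt{U(t)V(t)}+c_{2t+1}\sqrt{U(t)V(t+1)}\Bigr).
\]
By \eqref{eq:schur} and the Cauchy--Schwarz inequality, it is at most
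\[
\Bigl(\sum_tU(t)(\beta_{2t}+\alpha_{2t+1})\Bigr)^{1/2}\Bigl(\sum_tV(t)(\beta_{2t-1}+\alpha_{2t})\Bigr)^{1/2}\leq\sqrt{\|U\|\,\|V\|}.\qedhere
\]
\end{proof}

The function $c$ does not depend on $U$ and $V$. Exchanging $U$ and $V$, we see that the same $c$ works for both signs. This independence survives tensorization.

\begin{proposition}\label{prop:tensor}
Fix a search and functions $F,G$ on $\Z^E$. There is a function $c$ on $\Z^E\times\Z^E$ such that
\[
\sum_{x,y}c(x,y)\sqrt{F(x)G(y)}=\sqrt{\|F\|\,\|G\|},
\]
and such that for every sign rule and all functions $U,V$ on $\Z^E$,
\[
\sum_{x,y}c(x,y)\sqrt{U(z)V(z')}\leq\sqrt{\|U\|\,\|V\|}.
\]
\end{proposition}

\begin{proof}
We use induction on $|E|$. For $E=\emptyset$ take $c=1$. Otherwise let $e$ be the first coordinate inspected. For a function $F$ on $\Z^E$, let $F_a$ be the function on $\Z^{E\setminus e}$ obtained by fixing the coordinate $e$ to $a$. Apply Lemma~\ref{lem:oned} to $a\mapsto\|F_a\|$ and $b\mapsto\|G_b\|$, and call the result $c_0$. Once it has seen $(x_e,y_e)=(a,b)$, the search continues as a search on $E\setminus e$. Let $c_{ab}$ be given by the induction hypothesis for this search and the functions $F_a,G_b$. Put
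\[
c(x,y)=c_0(x_e,y_e)\,c_{x_ey_e}(x|_{E\setminus e},\,y|_{E\setminus e}).
\]
The identity follows by summing first over the coordinates in $E\setminus e$.

Now fix a sign rule. The sign of $e$ is a constant, since nothing has been seen when it is chosen. Given $(a,b)$, the values $z_e,z'_e$ are fixed, and the rule restricts to a sign rule for the continued search. By induction, the sum in question is at most
\[
\sum_{a,b}c_0(a,b)\sqrt{\|U_{z_e}\|\,\|V_{z'_e}\|}.
\]
This is at most $\sqrt{\|U\|\,\|V\|}$ by Lemma~\ref{lem:oned}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Apply Proposition~\ref{prop:tensor} with $F=1_X$, $G=1_Y$ and $U=V=1_B$. By the hypothesis,
\[
\sqrt{|X|\,|Y|}=\sum_{(x,y)\in X\times Y}c(x,y)\leq\sum_{\text{rules in }\mathcal R}\ \sum_{x,y}c(x,y)\,1_B(z)\,1_B(z')\leq|\mathcal R|\,|B| .\qedhere
\]
\end{proof}

\section{Rounding the Midpoint of Two Flows}\label{sec:rounding}

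\subsection{Mountain climbing}

We include the short proof of this classical lemma, following \cite{GPY}.

\begin{lemma}\label{lem:mountain}
Let $w_0,\ldots,w_L$ be a walk on $\Z$ with steps $\pm1$ and $L\geq2$. Suppose that $w_0=w_L$ is its minimum and $w_\ell$ is its maximum. Consider the graph on the pairs $(a,b)$ with $0\leq a\leq\ell\leq b\leq L$ and $w_a=w_b$, in which $(a,b)$ and $(a',b')$ are adjacent if $|a-a'|=|b-b'|=1$. This graph has a path from $(\ell,\ell)$ to $(0,L)$.
\end{lemma}

\begin{proof}
Let $u$ and $d$ count the indices $a\pm1\in[0,\ell]$ at which the walk is higher and lower than at $a$. Define $u',d'$ for $b\in[\ell,L]$ in the same way. The degree of $(a,b)$ is $uu'+dd'$. If neither $a$ nor $b$ is an endpoint of its interval, then $u+d=u'+d'=2$ and the degree is even. If exactly one is an endpoint, then $w_a=w_b$ is the minimum or the maximum, and the degree is $2$. The only remaining pairs are $(\ell,\ell)$ and $(0,L)$, which have degree $1$. The only two vertices of odd degree must lie in the same component.
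\end{proof}

\subsection{The search and the sign rules}

Let $X$ be the set of integer flows with netflow $\N'$ and size $k'$, and let $Y$ be the set for $\N''$ and $k''$. We may assume that both are nonempty. For $(x,y)\in X\times Y$, call an edge $e$ \emph{odd} if $x_e+y_e$ is odd. Since $\partial(x+y)=2\N$, each vertex meets an even number of odd edges.

Order the edges lexicographically. Our search is either idle or has a current vertex, and it starts idle. It inspects each edge in a direction.
\begin{itemize}
\item When idle, it inspects the first uninspected edge $(i,j)$, in the direction $i\to j$. If this edge is odd, it opens a trail at $i$ and makes $j$ the current vertex.
\item When at a vertex $v$, it inspects the first uninspected edge incident to $v$, in the direction away from $v$. If this edge is odd, it moves to the other end. If that end is the vertex where the trail was opened, it becomes idle.
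\end{itemize}
When the search is at $v$, an odd number of the odd edges at $v$ have been inspected. So an uninspected edge at $v$ always exists. (On pairs outside $X\times Y$ we let the search become idle if it is stuck.) Thus the odd edges are partitioned into closed trails $W_1,\ldots,W_r$, which are traversed one after another.

The \emph{standard sign} of $(i,j)$ is $+$ if it is inspected in the direction $i\to j$, and $-$ otherwise. It is known before the edge is inspected. Number the inspections $1,\ldots,m$. For integers $0\leq t_1\leq t_2\leq t_3\leq m$, consider the rule that \emph{flips} the standard sign at the times in $[1,t_1]\cup(t_2,t_3]$ and keeps it at all other times. Let $\mathcal R$ be the set of these sign rules. Then
\begin{equation}\label{eq:rules}
|\mathcal R|\leq(m+1)^3\leq(n+1)^6 .
\end{equation}

Under any rule, $z$ and $z'$ are nonnegative and $z+z'=x+y$. Each odd edge carries one more unit in one of $z,z'$ than in the other, and we call this its \emph{extra unit}. An odd edge traversed from $u$ to $v$ contributes $\frac12(\e_u-\e_v)$ to $\partial z-\N$ if it is not flipped, and the negative of this if it is flipped. Even edges contribute nothing.

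\begin{remark}
If nothing is flipped, then $\partial z=\partial z'=\N$. So Theorem~\ref{thm:adaptive}, applied with one rule to flows of all sizes, gives $K_n(\N')K_n(\N'')\leq K_n(\N)^2$. We claim no novelty for this ungraded inequality; compare \cite{Bar,LYb}.
\end{remark}

\subsection{Balancing the sizes}

An \emph{edit} of an array does one of the following: it changes nothing, it adds a unit on one edge, or it replaces a unit on $(i,j)$ by a unit on $(i,p)$ or on $(p,j)$, where $i<p<j$. Each edit is the addition of one of $1+m+2T\leq(n+1)^3$ fixed vectors. Let $B$ be the set of integer arrays that two edits can turn into a flow with netflow $\N$ and size in $[k-1,k+3]$.

\begin{proposition}\label{prop:balance}
For every $(x,y)\in X\times Y$, some rule in $\mathcal R$ gives $z,z'\in B$.
\end{proposition}

\begin{proof}
If there are no odd edges, then $z=z'$ has netflow $\N$ and size $k$. So assume $r\geq1$, and put $\Delta=|z|-|z'|$. Flipping one odd edge changes $\Delta$ by $\pm2$, and flipping all of them negates $\Delta$.

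\emph{Choosing a trail.} Flip $W_1,\ldots,W_r$ in this order. For some index $g$, the values of $\Delta$ just before and just after flipping $W_g$ have product at most $0$. From now on we flip all of $W_1,\ldots,W_{g-1}$, a set of cyclically consecutive edges of $W_g$, and no other odd edge. Every such choice is realized by a rule in $\mathcal R$.

\emph{Choosing an arc.} Replace each edge $(i,j)$ of $W_g$ by $j-i$ unit steps, taken in the direction of traversal. This gives a closed walk $w_0,\ldots,w_L$ on $\Z$, which we rotate so that $w_0$ is its minimum. Let $w_\ell$ be its maximum. The walk is monotone along each edge, so none of the indices $0,\ell,L$ is interior to an edge.

For a pair $(a,b)$ as in Lemma~\ref{lem:mountain}, flip the edges of $W_g$ that lie entirely between the indices $a$ and $b$. At $(\ell,\ell)$ no edge of $W_g$ is flipped, and at $(0,L)$ all of them are. Each step of the path in the lemma changes the status of at most two edges, and so changes $\Delta$ by at most $4$. Hence $|\Delta|\leq2$ at some pair $(a,b)$. Fix this pair, and let $p=w_a=w_b$. Since $|z|+|z'|=2k$, both $|z|$ and $|z'|$ lie in $[k-1,k+1]$.

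\emph{Repairing the netflow.} The flipped edges of $W_g$ form a trail from a vertex $u$ to a vertex $v$. Here $u$ is the first vertex of $W_g$ at or after the index $a$, and $v$ is the last one at or before the index $b$. (The trail may be empty.) Closed trails with all or none of their edges flipped contribute zero, so
\[
\partial z=\N-(\e_u-\e_p)-(\e_p-\e_v),\qquad \partial z'=2\N-\partial z .
\]
Suppose $u\neq p$. Then the index $a$ is interior to an unflipped edge $(i,j)$, whose traversal ends at $u$, and $i<p<j$. Split the extra unit of this edge into units on $(i,p)$ and $(p,j)$. Move the piece joining $p$ and $u$ to the other array. There are two cases.
\begin{itemize}
\item If $u=j$, the standard sign is $+$, so the extra unit is in $z$. The piece $(p,u)$ moves from $z$ to $z'$.
\item If $u=i$, the standard sign is $-$, so the extra unit is in $z'$. The piece $(u,p)$ moves from $z'$ to $z$.
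\end{itemize}
In both cases $\partial z$ increases by $\e_u-\e_p$, and $\partial z+\partial z'$ is unchanged.

If $v\neq p$, do the same with the edge $(i,j)$ that has the index $b$ in its interior. Its traversal starts at $v$. Either $v=i$ and the piece $(v,p)$ moves from $z$ to $z'$, or $v=j$ and the piece $(p,v)$ moves from $z'$ to $z$. In both cases $\partial z$ increases by $\e_p-\e_v$.

The two edges lie on opposite sides of the index $\ell$, so they are distinct and both extra units are available. Each operation is one edit of $z$ and one edit of $z'$, and an edit increases the size by $0$ or $1$. The results are two integer flows with netflow $\N$ and sizes in $[k-1,k+3]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $(x,y)\in X\times Y$, the real flow $\frac12(x+y)$ has netflow $\N$ and size $k$. So Lemma~\ref{lem:neighbors} applies and gives
\[
|B|\leq(n+1)^6\sum_{j=k-1}^{k+3}K_{n,j}(\N)\leq(n+1)^6\cdot5T^3K_{n,k}(\N)\leq(n+1)^{15}K_{n,k}(\N).
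\]
Now Theorem~\ref{thm:adaptive}, Proposition~\ref{prop:balance} and \eqref{eq:rules} give $|X|\,|Y|\leq(n+1)^{42}K_{n,k}(\N)^2$.

It remains to show that some factor is needed. Take $\N=(1,0,\ldots,0,-1)$, $\N'=\bm0$ and $\N''=2\N$, with $k=j+1$, $k'=0$ and $k''=2j+2$, where $j\geq1$. Flows with netflow $\N$ are paths from $0$ to $n$, so $K_{n,k}(\N)=\binom{n-1}j$. Distribute $2j$ distinct inner vertices between two such paths. The sum of the two paths has size $k''$, and it determines the unordered pair of paths. Therefore
\[
\frac{K_{n,k'}(\N')\,K_{n,k''}(\N'')}{K_{n,k}(\N)^2}\geq\frac{2^{2j-1}\binom{n-1}{2j}}{\binom{n-1}j^2}=\frac{2^{2j-1}}{\binom{2j}j}\cdot\frac{\binom{n-1-j}j}{\binom{n-1}j}.
\]
For $j=\lfloor\sqrt n\rfloor$ the right side is asymptotic to $\frac{\sqrt\pi}{2e}\,n^{1/4}$. \qed

\subsection{Proof of Corollary~\ref{cor:lc}}

We use the standard argument for approximately convex functions \cite{NN}. We may assume that a flow exists. Let $\Phi(k)=\log K_{n,k}(\N)$ for $k_{\min}\leq k\leq k_{\max}$, and let $\hat\Phi$ be the least concave majorant of $\Phi$. Put $b_k=e^{\hat\Phi(k)}$ in this range and $b_k=0$ outside it.

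Suppose that $\hat\Phi-\Phi$ attains its maximum $D>0$ at $k$. Let $k'$ be a nearest point to $k$ at which $\hat\Phi=\Phi$, and let $k''=2k-k'$. Then $k''$ lies in the range, and $\hat\Phi$ is affine between $k'$ and $k''$. By Theorem~\ref{thm:main},
\[
2\Phi(k)+2D=\hat\Phi(k')+\hat\Phi(k'')\leq\Phi(k')+\Phi(k'')+D\leq2\Phi(k)+42\log(n+1)+D .
\]
Hence $D\leq42\log(n+1)$. \qed

\section{Capacity Bounds and Approximate Counting}\label{sec:bounds}

In this section $\N$ is fixed, $K_k=K_{n,k}(\N)>0$, and $(b_k)$ is the sequence just constructed.

\subsection{Proof of Theorem~\ref{thm:entropy}}

The entropy of a distribution on $\Z_{\geq0}$ with mean $t$ is at most $h(t)$, with equality for the geometric distribution. Take a uniformly random integer flow with netflow $\N$ and size $k$. Its entropy $\log K_k$ is at most the sum of the entropies of its entries. This sum is at most the value of $\cH$ at the mean flow, which gives the upper bound.

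For the lower bound, choose $q>0$ so that $b_jq^j$ is largest at $j=k$. There are at most $1+k_{\max}$ nonzero terms, so Corollary~\ref{cor:lc} gives
\begin{equation}\label{eq:capq}
K_n(\N,q)\,q^{-k}\leq(1+k_{\max})(n+1)^{42}K_k .
\end{equation}

We bound the left side from below as in \cite{BLP,LM}. Use the tables of Section~\ref{sec:tables}, with weights $w_{ij}=q$ for $i<j$ and $w_{jj}=1$. For $M\geq k_{\max}$ let
\[
P_M=\prod_{i\leq j}\ \sum_{t=0}^Mw_{ij}^t\,x_i^t\,y_j^{M-t},
\]
where $0\leq i<n$ and $0<j\leq n$. Let $d_j$ be its degree in $y_j$. The coefficient of $\prod_ix_i^{s_i}\prod_jy_j^{d_j-s_{j-1}}$ in $P_M$ is $K_n(\N,q)$. By Theorem~\ref{thm:BLP}, it is at least $\prod_pe^{-2h(s_p)}$ times the capacity of $P_M$ at this monomial.

Let $f$ be a real flow of size $k$ with $\cH(f)=\cH^*$, and let $A$ be its table. Let $h_M(a)$ be the largest entropy of a distribution on $\{0,\ldots,M\}$ with mean $a$. Jensen's inequality gives $\sum_{t=0}^M\xi^t\geq e^{h_M(a)}\xi^a$ for all $\xi>0$. Apply this to each factor of $P_M$, with $\xi=w_{ij}x_i/y_j$ and $a=A_{ij}$. The powers of the variables cancel, so the capacity is at least $q^k\exp\sum_{i<j}h_M(f_{ij})$. Since $h_M(a)\to h(a)$ as $M\to\infty$, we obtain
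\[
K_n(\N,q)\,q^{-k}\geq e^{\cH^*}\prod_pe^{-2h(s_p)} .
\]
Together with \eqref{eq:capq}, this proves the theorem. \qed

\subsection{A family of weights}

When the input is in binary, there may be exponentially many sizes. Reweighting by $q^{|f|}$ and rejecting flows of the wrong size is then not enough. We use a polynomial substitute for the weight $q^{|f|}$, together with a smoothing step.

For a choice of \emph{side} $+$ or $-$, define
\[
t_j(f)=\pi_j\quad(\text{side }+),\qquad t_j(f)=\min(s_{j-1},s_j)-\pi_j\quad(\text{side }-),
\]
and let $d(f)=\sum_jt_j(f)$. By \eqref{eq:ends}, $d(f)$ is the distance from $|f|$ to $k_{\max}$ or to $k_{\min}$, respectively. For positive integers $D,M$ put
\[
w(f)=\prod_{j=1}^{n-1}\Bigl(1-\frac{t_j(f)}D\Bigr)_+^{M},\qquad W=\sum_fw(f),
\]
where $a_+=\max(a,0)$ and the sum is over integer flows with netflow $\N$. A flow with $d(f)=0$ has weight $1$, so $W\geq1$.

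\begin{lemma}\label{lem:weights}
For $\N,D$ in binary and $M$ in unary, there is an FPRAS for $W$. One can also sample from the distribution $w/W$ within total variation distance $\delta$, in time polynomial in the input length and $1/\delta$.
\end{lemma}

\begin{proof}
View the table of $f$ as a flow from row vertices to column vertices. Cut the edge that carries $\pi_j$, so that its first half ends at a new vertex $v$ and its second half starts at a new vertex $v'$.
\begin{itemize}
\item On side $+$, give $v$ netflow $-(D-1)$, give $v'$ netflow $D-1$, and add two parallel edges $v'\to v$.
\item On side $-$, give $v$ netflow $D-1-\min(s_{j-1},s_j)$, give $v'$ the opposite netflow, and add two parallel edges $v\to v'$.
\end{itemize}
In both cases the two halves carry the same amount, and the parallel edges together carry $D-1-t_j$. This can happen in $(D-t_j)_+$ ways. Insert $M$ such gadgets in series for each $j$. The resulting network has $D^{M(n-1)}W$ integer flows, and each edge carries at most $k_{\max}+D$. So Theorem~\ref{thm:tables} applies.

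It still applies after each $f_{ij}$ is restricted to an interval. We can therefore sample by repeatedly bisecting these intervals and estimating the weights of the two halves, as in \cite{JVV}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fpras}}

Lemma~\ref{lem:neighbors} and the condition $s_p\geq0$ tell us when the answer is zero. If $k\in\{k_{\min},k_{\max}\}$, then by \eqref{eq:ends} the size condition just fixes all the $\pi_j$, and Theorem~\ref{thm:tables} applies directly. So assume $k_{\min}<k<k_{\max}$. Let $\Lambda=m\lceil\log(k_{\max}+1)\rceil$, so that there are at most $e^\Lambda$ integer flows.

\emph{The estimator.} Fix a side and an integer $1\leq\ell\leq\Lambda+1$. Let $d\geq1$ be the value of $d(f)$ on flows of size $k$, and set
\[
D=2(\Lambda+1)d,\qquad M=2(\Lambda+1)\ell,\qquad r=\Bigl\lceil\frac d{nm}\Bigr\rceil,\qquad w_0=\Bigl(1-\frac dD\Bigr)^M .
\]
We have $w(f)\leq e^{-\ell d(f)/d}$ for all $f$, and $w(f)\geq w_0$ whenever $d(f)\leq d$. Since $\log(1-u)\geq-u-u^2$ for $0\leq u\leq\frac12$, we also have $w_0\geq e^{-\ell-1}$.

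Let $g$ be an integer flow of size $k$. On side $+$, by \eqref{eq:ends} some edge $(i,l)$ with $l\geq i+2$ carries at least $d/(nm)$. On side $-$, some vertex has inflow and outflow at least $d/n$, so it has an incoming and an outgoing edge that each carry at least $d/n^2\geq d/(nm)$. In either case some triple admits $r$ consecutive moves that lower $d(\cdot)$: splits on side $+$ and merges on side $-$. Take the lexicographically first such triple, and let $R(g)$ be the set of $r$ flows obtained by these moves.

For a flow $f$, let $\nu(f)$ be the number of $g$ with $f\in R(g)$. Such a $g$ is determined by $f$ and the triple, because its size is $k$. So $\nu(f)\leq T$, and $\nu(f)$ can be computed in polynomial time. Define
\[
\xi(f)=\frac{\nu(f)\,w_0}{T\,w(f)}
\]
if $\nu(f)>0$, and $\xi(f)=0$ otherwise. Then $0\leq\xi\leq1$. Since $\sum_f\nu(f)=rK_k$, the mean of $\xi$ under $w/W$ is
\begin{equation}\label{eq:mean}
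\mu=\frac{r\,w_0\,K_k}{T\,W}.
\end{equation}

\emph{One choice of parameters has a large mean.} Take a supporting line of the concave sequence $\log b_j$ at $j=k$. Choose side $-$ if its slope is nonnegative and side $+$ otherwise, and let $\theta\geq0$ be the absolute value of the slope. Write $b(t)$ for the value of the sequence at distance $t$ from the corresponding end of the range. Then
\[
b(t)\leq b_k\,e^{\theta(t-d)}\qquad\text{for all }t\geq0 .
\]
We have $b(0)\geq1$ and $b_k\leq\max_jK_j\leq e^\Lambda$, so $\theta d\leq\Lambda$. Hence $\ell=\lceil\theta d\rceil+1$ is an allowed value, and $1\leq\ell-\theta d\leq2$. For this $\ell$,
\[
W\leq\sum_{t\geq0}b(t)e^{-\ell t/d}\leq b_ke^{-\theta d}\sum_{t\geq0}e^{-t/d}\leq b_k\,e^{2-\ell}(d+1).
\]
Corollary~\ref{cor:lc} and \eqref{eq:mean} now give
\[
\mu\geq\mu_0:=\frac1{2e^3\,nm\,T\,(n+1)^{42}} .
\]

\emph{The algorithm.} There are $2(\Lambda+1)$ choices of a side and $\ell$. For each of them, use Lemma~\ref{lem:weights} to estimate $\mu$ with additive error at most $\varepsilon\mu_0/10$. By Hoeffding's inequality, polynomially many samples make all these estimates valid with probability at least $7/8$. Keep the choice with the largest estimate $\hat\mu$. Its true mean is at least $4\mu_0/5$, so $\hat\mu$ has relative error at most $\varepsilon/8$. For this choice, compute an estimate $\hat W$ of $W$ with relative error at most $\varepsilon/8$, with probability at least $7/8$. Return $T\hat W\hat\mu/(rw_0)$. By \eqref{eq:mean}, this has the required accuracy. \qed

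\section{The Tesler Case}\label{sec:tesler}

We prove Theorem~\ref{thm:tesler}. Here $s_p=p+1$, so Theorem~\ref{thm:entropy} gives
\begin{equation}\label{eq:teslerH}
\log c_{n,k}=\cH^*+O(n\log n).
\end{equation}
For $0<b\leq1$ put $\sigma_p=\min(p+1,bn)$ and $\Sigma(b)=b^{1/2}-\frac13b^{3/2}$. Then
\[
\sum_{p=0}^{n-1}\sqrt{\sigma_p}\sim\Sigma(b)\,n^{3/2},\qquad\sum_{p=0}^{n-1}(s_p-\sigma_p)=\tfrac12(1-b)^2n^2+O(n).
\]

\subsection{Upper bounds}

Let $q>0$ and $\epsilon_0\geq\cdots\geq\epsilon_{n-1}>\max(0,\log q)$. Give each unit on the edge $(i,j)$ the weight $qe^{-(\epsilon_i+\cdots+\epsilon_{j-1})}$, which is at most $qe^{-(j-i)\epsilon_{j-1}}$. Every flow counted by $c_{n,k}$ has weight $q^k\exp(-\sum_p\epsilon_ps_p)$. Comparing with the sum of the weights of all nonnegative integer arrays, we get
\begin{equation}\label{eq:upper}
\log c_{n,k}\leq-k\log q+\sum_p\epsilon_ps_p-\sum_p\sum_{d\geq1}\log(1-qe^{-d\epsilon_p}).
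\end{equation}
For $q\leq1$, comparison with an integral gives $-\sum_{d\geq1}\log(1-qe^{-d\epsilon})\leq\Li_2(q)/\epsilon$. Taking $\epsilon_p=\sqrt{\Li_2(q)/s_p}$ in \eqref{eq:upper} proves the upper bound in (1).

For (2), let $\zeta=\pi^2/6$ and $\epsilon=\sqrt{\zeta/(bn)}$. Take $\epsilon_p=\sqrt{\zeta/\sigma_p}$ and $\log q=(1-\frac1n)\epsilon$. The terms of \eqref{eq:upper} with $d=1$ contribute $O(n\log n)$. For $d\geq2$ we have $qe^{-d\epsilon_p}\leq e^{-(d-1)\epsilon_p}$, so these terms contribute at most $\sum_p\zeta/\epsilon_p$. Since $\epsilon_p=\epsilon$ whenever $s_p>\sigma_p$, we obtain
\[
\log c_{n,k}\leq2\sqrt\zeta\sum_p\sqrt{\sigma_p}+\epsilon\sum_p(s_p-\sigma_p)-k\log q+O(n\log n)=\bigl(2\sqrt\zeta\,\Sigma(b)+o(1)\bigr)n^{3/2}.
\]

\subsection{Lower bounds}

Fix $0<q<1$ and $0<b\leq1$. Let $A=\Li_2(q)$, $C=-\log(1-q)$ and $\phi(u)=qe^{-u}/(1-qe^{-u})$. We have $h(\phi(u))=-\log(1-qe^{-u})+(u-\log q)\phi(u)$, and so
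\[
\int_0^\infty\phi=C,\qquad\int_0^\infty u\,\phi(u)\,du=A,\qquad\int_0^\infty h\circ\phi=2A-C\log q .
\]
Put $\epsilon_i=\sqrt{A/\sigma_i}$ and $g_{ij}=\phi((j-i+1)\epsilon_i)$ for $0\leq i<n$ and all $j>i$. Let $g$ be the restriction of this array to $j\leq n$. We complete $g$ to a flow with the right netflow.

Let $\gamma_p=\sum_{i\leq p<j}g_{ij}$, where $j>n$ is allowed, and let $o_p=\sum_{i\leq p,\,j>n}g_{ij}$. Since $\phi$ and $\epsilon_i$ are nonincreasing, both $\gamma_p$ and $o_p$ are nondecreasing in $p$, and
\[
o_p\leq\gamma_p\leq\sum_{d\geq1}d\,\phi((d+1)\epsilon_p)\leq A/\epsilon_p^2=\sigma_p .
\]
The flux of $g$ is $\gamma_p-o_p$. The deficit $\delta_p=\sigma_p-\gamma_p+o_p$ is therefore nonnegative. With $\delta_{-1}=0$, it satisfies $\sum_p(\delta_p-\delta_{p-1})_+\leq\sigma_{n-1}+o_{n-1}\leq2n$.

For $t>0$, take the edge $(i,j)$ for each maximal interval $\{i,\ldots,j-1\}$ of $\{p:\delta_p>t\}$. Integrating over $t$ gives a real flow with flux $\delta$ and size $\sum_p(\delta_p-\delta_{p-1})_+\leq2n$. Add it to $g$, and add $s_p-\sigma_p$ on each edge $(p,p+1)$. The result $f$ has netflow $(1,\ldots,1,-n)$, and $f\geq g$.

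For $\psi=\phi$ or $\psi=h\circ\phi$, the sum $\sum_{j=i+1}^n\psi((j-i+1)\epsilon_i)$ is at most $\epsilon_i^{-1}\int\psi$. It is asymptotic to this bound, uniformly for $\eta n\leq i\leq(1-\eta)n$ with $\eta>0$ fixed. Since $h$ is increasing, we conclude that
\begin{align}
|f|&=\tfrac12(1-b)^2n^2+\Bigl(\frac C{\sqrt A}\,\Sigma(b)+o(1)\Bigr)n^{3/2},\label{eq:size}\\
\cH(f)&\geq\Bigl(\frac{2A-C\log q}{\sqrt A}\,\Sigma(b)+o(1)\Bigr)n^{3/2}.\label{eq:ent}
\end{align}

For (1), take $b=1$, so that $\Sigma(b)=\frac23$. The coefficient $\frac{2C}{3\sqrt A}$ in \eqref{eq:size} is the derivative of $\frac43\sqrt{\Li_2(q)}$ with respect to $\log q$. This function is strictly convex in $\log q$, being log-convex and strictly increasing. So the coefficient is strictly increasing in $q$. For $q'<q<q''$ and large $n$, the flows built from $q'$ and $q''$ therefore have sizes on either side of $k$. A convex combination of them has size exactly $k$. By concavity, its entropy is at least the smaller of their entropies. Let $q',q''\to q$, and use \eqref{eq:ent} and \eqref{eq:teslerH}.

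For (2), fix $q<1$ and combine in the same way the flows built from $b'<b<b''$. Since $-C\log q\geq0$, letting $b',b''\to b$ gives $\liminf n^{-3/2}\log c_{n,k}\geq2\sqrt{\Li_2(q)}\,\Sigma(b)$. Now let $q\to1$. \qed

\section{Final remarks}\label{sec:final}

\subsection{Other graphs}\label{sec:graphs}

Let $G$ consist of the path $0\to1\to\cdots\to n$ and the edge $(0,n)$. For the netflow $(1,0,\ldots,0,-1)$, the generating function of the size is $q+q^n$. So Corollary~\ref{cor:lc} fails for $G$, whatever the factor. Our proof uses the complete graph in two places: in Lemma~\ref{lem:neighbors}, and to split edges in Proposition~\ref{prop:balance}.

\subsection{Exact log-concavity}

The example that forces a polynomial factor in Theorem~\ref{thm:main} uses different netflows. We do not know whether the coefficients of $K_n(\N,q)$ are log-concave for each fixed $\N$. There would be no room to spare, since the sequence $\lfloor(d+2)^2/4\rfloor=1,2,4,6,9,12,16,\ldots$ from the introduction attains equality at every odd $d$.

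\subsection{More than two netflows}

Barvinok's question \cite{Bar}, in the form given in \cite[\S7.4]{LM}, concerns arbitrary convex combinations of netflows. Our search relies on the fact that the odd edges of a sum of two flows form closed trails. We know of no substitute for this with three or more flows.

\subsection{Kostka--Foulkes polynomials}

Theorems~\ref{thm:entropy} and~\ref{thm:fpras} apply to $K_{\lambda\mu}(q)$ in the stable range described in the introduction. It remains open whether the coefficients of all Kostka--Foulkes polynomials can be approximated in polynomial time. The analogue of Theorem~\ref{thm:main} for the other classical root systems is also open.

\end{document}
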